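\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Pol}{\mathcal P}

\title[Markov inequalities on semialgebraic sets]{Finite projections and Markov inequalities on singular semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^N$ be a compact set. It is said to admit a \emph{tangential Markov inequality} of exponent $\beta$ if the derivatives of every polynomial $p$ along unit vectors tangent to $K$ are bounded by a constant times $(\deg p)^\beta\max_K|p|$. Smooth algebraic sets admit such an inequality with $\beta=1$. For singular algebraic curves there is an exponent which depends only on the multiplicity. In higher dimension, the existence of an exponent had been established only under restrictions on the singularities.

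In this paper we prove that every compact semialgebraic set admits a tangential Markov inequality. The inequality holds locally at all scales, it applies to limits of secants, and for fixed $N$ its exponent is bounded by a polynomial in the degrees of the equations and inequalities defining $K$. We obtain a similar result for derivatives of any order. Finally, we show that the multiplicity does not control the exponent in dimension two: every integer $a\geq2$ is the optimal exponent of a surface whose only singularity is a double point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a compact subset of $\R^N$. For $k\geq1$, we write $\Pol_k$ for the space of real polynomials of degree at most $k$. We denote by $\|\cdot\|_E$ the supremum norm on a set $E$, and by $B(x,\varepsilon)$ the closed Euclidean ball. A unit vector $v$ is a \emph{secant direction} of $K$ at $x$ if
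\[
v=\lim_{i\to\infty}\frac{y_i-x_i}{|y_i-x_i|}
\]
for some points $x_i\neq y_i$ of $K$ converging to $x$. If one can take $x_i=x$, then $v$ is \emph{tangent} to $K$ at $x$. The set $K$ admits a \emph{tangential Markov inequality of exponent $\beta$} if there is a constant $C$ such that
\[
|D_vp(x)|\leq Ck^{\beta}\|p\|_K \tag{M}
\]
for all $k\geq1$, all $p\in\Pol_k$, all $x\in K$ and all unit vectors $v$ tangent to $K$ at $x$. The infimum of these exponents will be denoted by $\beta(K)$.

For an interval, (M) is the classical inequality of Markov, with $\beta=2$. Paw\l ucki and Ple\'sniak \cite{PP} proved that $\beta(K)$ is finite when $K$ is subanalytic and is the closure of its interior. Sets of smaller dimension behave differently. Bos, Levenberg, Milman and Taylor \cite{BLMT1} showed that a smooth compact submanifold admits the exponent one if and only if it is algebraic, and that there are analytic curves with $\beta(K)=\infty$ (see also \cite{BBL}). This leads to two questions about singular sets:
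\begin{enumerate}
\item[i)] Is $\beta(K)$ finite for every compact semialgebraic set?
\item[ii)] Is it controlled by the multiplicity of the singularities?
\end{enumerate}

Both questions have a positive answer for curves, by work of Bos, Levenberg, Milman and Taylor \cite{BLMT2}, Baran and Ple\'sniak \cite{BP1}, and Gendre \cite{Gendre}. In particular, Gendre obtains a local inequality whose exponent is twice the complex multiplicity. Singular sets are also studied in \cite{BP2} and \cite{BosMilman}, and Kowalska \cite{Kowalska} answered the first question for semialgebraic surfaces with finitely many singular points. To our knowledge, the general case has remained open. In this work we answer both questions.

\medskip

\paragraph*{\bf Existence of an exponent}
Fix an integer $D\geq2$. We will say that a semialgebraic set has \emph{complexity at most $D$} if it is a Boolean combination of sets $\{P>0\}$ and $\{P=0\}$, where $P$ runs over a finite family of polynomials whose degrees add up to at most $D$. Let $K\subset\R^N$ be compact of complexity at most $D$. In Theorem~\ref{thm:main} we will prove that
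\[
|D_vp(x)|\leq C\Bigl(\frac{k^2}{\varepsilon}\Bigr)^{\alpha}\|p\|_{K\cap B(x,\varepsilon)},
\qquad \alpha=D^{400^{N+1}},
\]
for all $p\in\Pol_k$, all $0<\varepsilon\leq1$, and every secant direction $v$ at any point $x\in K$. No hypothesis is made on the dimension of $K$ or on its singular locus. Thus $\beta(K)$ is finite and, for fixed $N$, it grows at most polynomially with $D$. When $K$ is the closure of its interior, this also makes the theorem of Paw\l ucki and Ple\'sniak effective in the semialgebraic case.

\medskip

\paragraph*{\bf Derivatives of higher order}
On a singular set, higher derivatives are best measured through extensions to the ambient space. In Theorem~\ref{thm:higher} we will see that, for each $r\geq1$, every $p\in\Pol_k$ agrees on $K$ with a function whose norm in $C^{r-1,1}(\R^N)$ is at most $Ck^{2\alpha_r}\|p\|_K$. Here $\alpha_r$ is again polynomial in $D$. An inverse approximation theorem of Bernstein type follows (Corollary~\ref{cor:bernstein}).

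\medskip

\paragraph*{\bf The role of the multiplicity}
The answer to the second question is negative as soon as the dimension is two. In Theorem~\ref{thm:double} we will show that, for every integer $a\geq2$, the surface
\[
y^2+z^2=x^{2a}(1-x^2)
\]
has optimal exponent $a$, although its only singular point has multiplicity two. A variant gives surfaces in $\R^N$ whose exponent grows at least like $D^{N-2}$. Hence the growth in $D$ is indeed polynomial, with a degree that has to increase with $N$. We do not determine the optimal degree.

\medskip

\paragraph*{\bf On the method}
The upper bounds are deduced from one \emph{division inequality}, valid on any bounded semialgebraic set (Theorem~\ref{thm:division}). We apply it to auxiliary sets which parametrize the secants of $K$, or finite configurations of its points. Division inequalities on certain hypersurfaces were studied in \cite{BCK}.

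The proof uses a parametrization by cubes on which given polynomials become monomials of controlled degree. It is built by successive finite projections, following Jung's method. Without bounds, such parametrizations go back to Hironaka's rectilinearization (see \cite{BM2}), which is also the tool used in \cite{PP}. The decomposition along real parts of roots follows Parusi\'nski \cite{Parusinski}. The idea of keeping the ramification polynomial, by ramifying only as much as a few roots require, appears in the work of Binyamini and Novikov \cite{BN}. The estimate that we use on each cube is a form of the local Bernstein inequalities of \cite{FN} and \cite{RY}.

We mention that the mere finiteness of $\beta(K)$ can also be approached through uniformization and the composite function theorem of Bierstone and Milman \cite{BM1}. We have not seen this recorded, and it would provide neither a bound for the exponent nor the local inequality.

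\medskip

\paragraph*{\bf On the organization of the paper}
Part~\ref{part:1} is geometric. Section~\ref{sec:roots} describes the roots of a monic polynomial over a cube, and the parametrization is constructed in section~\ref{sec:param}. Part~\ref{part:2} contains the inequalities. The division inequality is proved in section~\ref{sec:division}, and Theorems~\ref{thm:main} and~\ref{thm:higher} in sections~\ref{sec:markov} and~\ref{sec:higher}. Lower bounds for the exponent are the subject of Part~\ref{part:3}.

\part{Parametrizations}\label{part:1}

\section{Finite projections over a cube}\label{sec:roots}

\begin{para}{\bf Setting and notation.}
Set $I=[0,1]$ and $I_*=(0,1]$. For $\delta>0$, let $\Omega_\delta\subset\C^d$ be the set of points each of whose coordinates is at distance less than $\delta$ from $I$. These convex sets form a basis of neighborhoods of $I^d$. A \emph{Nash function on $I^d$} is a complex valued function which is holomorphic on some $\Omega_\delta$ and algebraic over $\C(t_1,\dots,t_d)$. We allow $d=0$, in which case the cube is a point.

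For $a\in\Q_{\geq0}^d$ we write $t^a=\prod t_j^{a_j}$ and $|a|=\sum a_j$. Exponents are ordered componentwise. For an integer $q\geq1$ we write $t^{[q]}=(t_1^q,\dots,t_d^q)$. Given two non-negative functions, $f\asymp g$ means that each is bounded by a constant multiple of the other.
\end{para}

\begin{definition}
A Nash function on $I^d$ is \emph{monomial of degree at most $e$} if it equals $t^au$, where $a\in\N^d$, $|a|\leq e$, and $u$ is a Nash function without zeros on $I^d$. A \emph{chart} is a map $\varphi:I^d\to\R^N$ whose components are Nash functions.
\end{definition}

\begin{lemma}\label{lm:monomial}
Let $g$ be a Nash function on $I^d$ such that $|g|\asymp t^a$ on $I_*^d$, with $a\in\Q_{\geq0}^d$. Then $a\in\N^d$, and $g$ is monomial of degree at most $|a|$.
\end{lemma}

\begin{proof}
If all variables but $t_j$ are fixed in $I_*$, then $g$ vanishes to order exactly $a_j$ at $t_j=0$. Hence $a_j\in\N$. By the identity theorem, $\partial^ig/\partial t_j^i$ vanishes on $\Omega_\delta\cap\{t_j=0\}$ for $i<a_j$. Thus $g/t^a$ is holomorphic. It is bounded away from zero on $I_*^d$, and therefore on $I^d$.
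\end{proof}

\begin{para}\label{disc}{\bf Generalized discriminants.}
Let $Q(y)$ be a monic polynomial of degree $L$ with roots $y_1,\dots,y_L$. Set $H=L(L-1)/2$ and
\[
\prod_{i<j}\bigl(Z-(y_i-y_j)^2\bigr)=\sum_{l=0}^{H}\Delta_lZ^l .
\]
Each $\Delta_l$ is a polynomial in the coefficients of $Q$. The least $l$ with $\Delta_l\neq0$ is the number of pairs $i<j$ with $y_i=y_j$. For this $l$, the value $\pm\Delta_l$ is the product of the non-zero squared differences.
\end{para}

The next lemma is a version of the Jung--Abhyankar theorem. Part (4) is what will keep the degrees polynomial.

\begin{lemma}\label{lm:roots}
Let $Q(t,y)$ be monic of degree $L$ in $y$, with real valued Nash coefficients on $I^d$. Suppose that the first $\Delta_l(t)$ which is not identically zero is monomial of degree at most $e$. Then the distinct roots of $Q$ over $I_*^d$ are given by continuous functions, no two of which agree at any point. Moreover:
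\begin{enumerate}
\item For distinct roots $\theta,\rho$ there is $a(\theta,\rho)\in\Q_{\geq0}^d$ such that $|a(\theta,\rho)|\leq e$ and $|\theta-\rho|\asymp t^{a(\theta,\rho)}$;
\item For fixed $\theta$, the exponents $a(\theta,\rho)$ are totally ordered;
\item Each root is real either at every point of $I_*^d$ or at none;
\item Given at most four roots, there is an integer $1\leq q\leq L^4$ such that all of them become Nash functions on $I^d$ after the substitution $t\mapsto t^{[q]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta_l=t^au$. Choose $\delta$ so that all the data are holomorphic on $\Omega_\delta$ and $u$ has no zeros there. Let $\Omega^*$ be the complement of the coordinate hyperplanes in $\Omega_\delta$. At each point of $\Omega^*$ exactly $l$ pairs of roots coincide. Distinct roots remain distinct nearby, so a multiple root cannot split. Hence the distinct roots form an unramified covering of $\Omega^*$, and they are locally holomorphic. This covering is trivial over the convex set $I_*^d$, which gives the first assertion.

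The group $\pi_1(\Omega^*)=\Z^d$ acts on the set of roots. The subgroup fixing four given roots has some index $q\leq L^4$, so it contains $q\Z^d$. After the substitution $t\mapsto t^{[q]}$, these roots are single valued off the coordinate hyperplanes in some $\Omega_{\delta'}$. They are locally bounded, so they extend holomorphically. This proves (4).

In the same way, all roots become holomorphic after $t\mapsto t^{[M]}$ for a suitable $M$. By \ref{disc}, each non-zero difference then divides $t^{Ma}$. So it is a unit times a monomial dividing $t^{Ma}$, and (1) follows.

For (2), the identity $(\theta-\rho)-(\theta-\rho')=\rho'-\rho$ takes the form $t^bu_1-t^{b'}u_2=t^{b''}u_3$, with units $u_i$. Suppose that $b$ and $b'$ are not comparable. Then $t^b$ and $t^{b'}$ both occur in the Taylor series of the left side, so $b''\leq b$ and $b''\leq b'$. As $t^{b''}$ also occurs in it, $b''\geq b$ or $b''\geq b'$. This is a contradiction.

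Finally, the complex conjugate of a root $\theta$ is again one of the continuous roots. It agrees with $\theta$ everywhere or nowhere, which is (3).
\end{proof}

\section{Parametrizations with bounded exponents}\label{sec:param}

\begin{theorem}\label{thm:param}
Let $\mathcal F\subset\R[x_1,\dots,x_N]$ be a finite family of polynomials whose degrees add up to at most $D$, with $D\geq2$. Let $E\subset\R^N$ be bounded. Then there are finitely many charts $\varphi:I^d\to\R^N$, with $0\leq d\leq N$, such that:
\begin{enumerate}
\item The sets $\varphi(I_*^d)$ cover $E$;
\item For each chart $\varphi$ and each $P\in\mathcal F$, the function $P\circ\varphi$ is either identically zero or monomial of degree at most $D^{20^N}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:signs}
By (2), every $P\in\mathcal F$ has constant sign on $\varphi(I_*^d)$. So, if $S$ is a semialgebraic set described by $\mathcal F$, then each $\varphi(I_*^d)$ is contained in $S$ or is disjoint from it.
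\end{remark}

\begin{remark}
Let us outline the proof. We project to $\R^{N-1}$ and apply the induction hypothesis to generalized discriminants. Over a chart of the base, the real roots cut the fibers into intervals, and we bisect each interval. On each half, the distance to any root is comparable to a sum of two monomials. We then subdivide until one of the two dominates. Only four roots are needed to describe each of the resulting pieces.
\end{remark}

\begin{proof}[\bf Proof of Theorem~\ref{thm:param}]
We argue by induction on $N$, the case $N=0$ being trivial. Constant members of $\mathcal F$ can be discarded.

\smallskip
\emph{Step 1: the projection.}
Write the coordinates as $(x',y)$, with $y=x_N$. After a linear change of coordinates and multiplication by constants, we may assume that each $P\in\mathcal F$ is monic in $y$, of degree in $y$ equal to its total degree. Choose $R>0$ with $E\subset[-R,R]^N$. The polynomial $P_0=(y^2-R^2)\prod_{P\in\mathcal F}P$ has degree $n\leq D+2\leq D^2$. Let $y_1,\dots,y_n$ be its roots, and set
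\[
Q(x',y)=\prod_{i\leq j}\Bigl(y-\frac{y_i+y_j}{2}\Bigr)\in\R[x'][y].
\]
Its degree in $y$ is $L\leq D^4$. For real $x'$, the roots of $Q$ include the roots of $P_0$ and their real parts.

The roots of $Q$ are $O(1+|x'|)$ on $\C^{N-1}$. Therefore its generalized discriminants $\Delta_l(x')$ have degree at most $2(H-l)$, and these degrees add up to at most $H(H+1)\leq L^4\leq D^{16}$. Apply the induction hypothesis to this family and to $[-R,R]^{N-1}$. Fix one of the resulting charts, say $\psi:I^d\to\R^{N-1}$. Lemma~\ref{lm:roots} applies to $Q(\psi(t),y)$, with
\[
e=D^{16\cdot20^{N-1}}.
\]
For $P\in\mathcal F$, the polynomial $P(\psi(t),y)$ is a product of at most $D$ factors $y-\rho(t)$, where $\rho$ is one of the roots in that lemma. We have to cover the points $(\psi(t),y)$ with $t\in I_*^d$ and $|y|\leq R$. Since $\pm R$ are roots, $y$ is a real root or lies between two consecutive real roots.

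\smallskip
\emph{Step 2: graphs.}
Let $\theta$ be a real root. Choose $q\leq L^4$ for $\theta$ as in Lemma~\ref{lm:roots}(4), and set $\varphi(t)=(\psi(t^{[q]}),\theta(t^{[q]}))$. By Lemmas~\ref{lm:roots}(1) and~\ref{lm:monomial}, each $P\circ\varphi$ is zero or monomial of degree at most $qDe$.

\smallskip
\emph{Step 3: half intervals.}
Let $\theta,\theta'$ be consecutive real roots, taken in either order. Consider the points
\begin{equation}\label{eq:half}
y=\theta+\tfrac12w(\theta'-\theta),\qquad 0<w\leq1 .
\end{equation}
Let $\rho$ be a root of $P_0$. Its real part is not strictly between $\theta$ and $\theta'$, so $|y-\rho|\geq|y-\theta|$. It follows that $|\theta-\rho|\leq2|y-\rho|$, and hence
\[
|y-\rho|\asymp|\theta-\rho|+w\,t^b,\qquad b=a(\theta,\theta').
\]
By Lemma~\ref{lm:roots}(2) there are three possibilities:
\begin{itemize}
\item $\rho=\theta$, and then $|y-\rho|\asymp wt^b$;
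\item $a(\theta,\rho)\leq b$, and then $|y-\rho|\asymp t^{a(\theta,\rho)}$;
\item $c_\rho=a(\theta,\rho)-b$ is non-negative and non-zero, and then $|y-\rho|\asymp t^b(t^{c_\rho}+w)$.
\end{itemize}
Together with $0$, the vectors $c_\rho$ form a chain, say $0=c^{(0)}<c^{(1)}<\dots<c^{(h)}$. Thus the set of pairs $(t,w)\in I_*^d\times I_*$ is covered by the regions
\[
W_i=\bigl\{t^{c^{(i+1)}}\leq w\leq t^{c^{(i)}}\bigr\}\quad(0\leq i<h),
\qquad
W_h=\bigl\{0<w\leq t^{c^{(h)}}\bigr\}.
\]
On $W_i$ we have $t^{c_\rho}+w\asymp t^{c_\rho}$ if $c_\rho\leq c^{(i)}$, and $t^{c_\rho}+w\asymp w$ otherwise. Therefore, for each $P\in\mathcal F$,
\begin{equation}\label{eq:size}
|P(\psi(t),y)|\asymp t^\gamma w^m\quad\text{on }W_i,
\end{equation}
for some $\gamma\in\Q_{\geq0}^d$ with $|\gamma|\leq De$ and some integer $0\leq m\leq D$.

\smallskip
\emph{Step 4: charts for the regions.}
Fix $i$. Apply Lemma~\ref{lm:roots}(4) to $\theta$, to $\theta'$, and to at most two roots giving the non-zero exponents in the definition of $W_i$. Perform the corresponding substitution $t\mapsto t^{[q]}$, with $q\leq L^4$, and keep the same notation. Now $\theta$ and $\theta'$ are Nash functions, and \eqref{eq:size} holds with $|\gamma|\leq qDe$. The region is $\{t^{c'}\leq w\leq t^c\}$ or $\{0<w\leq t^c\}$. Here $|c|,|c'|\leq qe$, and both vectors are integral by Lemma~\ref{lm:monomial}.

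A region of the second type is the image of $I_*^{d+1}$, with coordinates $s=(s_0,\dots,s_d)$, under the map $t=(s_1,\dots,s_d)$, $w=t^cs_0$.

For a region of the first type, let $c\langle j\rangle$ be the vector whose first $j$ entries are those of $c'$ and whose other entries are those of $c$. The region is the union of the sets $\{t^{c\langle j\rangle}\leq w\leq t^{c\langle j-1\rangle}\}$, for $j=1,\dots,d$. The $j$-th of these sets is the image of $I_*^{d+1}$ under
\[
t_j=s_js_0,\qquad t_l=s_l\ \ (l\neq j),\qquad w=t^{c\langle j-1\rangle}s_0^{\,c'_j-c_j},
\]
because, for fixed $t$, the parameter $s_0$ runs over $[t_j,1]$.

In all cases each $t_l$ is a monomial in $s$ of degree at most $2$, and $w$ is a monomial in $s$ of degree at most $2qe$. Define $\varphi(s)=(\psi(t),y)$, with $y$ as in \eqref{eq:half}. This is a chart. By \eqref{eq:size} and Lemma~\ref{lm:monomial}, each $P\circ\varphi$ is monomial of degree at most $4qDe$.

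The charts of Steps 2 and 4 cover all the required points, and
\[
4qDe\leq D^{19}e=D^{19+16\cdot20^{N-1}}\leq D^{20^N}\qquad\text{for }N\geq2 .
\]
For $N=1$ the base is a point, so one can take $e=1$ and the bound is $D^{19}$.
\end{proof}

\part{Polynomial inequalities}\label{part:2}

\section{A division inequality}\label{sec:division}

From now on, $C$ and $c$ denote positive constants which may change from line to line. They may depend on the sets and charts under consideration, but never on $k$, on the polynomial, on the point or on the scale. The main result of this section is Theorem~\ref{thm:division}. The algebraicity of the charts enters through the following theorem.

\begin{theorem}[Sadullaev, \cite{Sadullaev}]\label{thm:sadullaev}
Let $V\subset\C^n$ be an irreducible algebraic variety, and let $E\subset V$ be a compact set which is not pluripolar in $V$. For each compact set $E'\subset V$ there is $A$ such that $\|p\|_{E'}\leq A^k\|p\|_E$ for all polynomials $p$ of degree at most $k$.
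\end{theorem}

\begin{lemma}[cf. \cite{FN}, \cite{RY}]\label{lm:cube}
Let $\varphi:I^d\to\R^n$ be a chart with $d\geq1$. For every $p\in\Pol_k$, and every cube $J\subset I^d$ with sides of length $\eta$ parallel to the axes,
\[
\|\nabla(p\circ\varphi)\|_J\leq C\,\frac{k^2}{\eta}\,\|p\circ\varphi\|_J .
\]
\end{lemma}

\begin{proof}
We may assume that $F=p\circ\varphi$ satisfies $\|F\|_{I^d}=1$. Choose $\delta$ so that $\varphi$ is holomorphic near the closure of $\Omega_\delta$. The Zariski closure $V$ of the graph of $\varphi$ is irreducible of dimension $d$. A real cube is not pluripolar in $\C^d$, so the graph over $I^d$ is not pluripolar in $V$. By Theorem~\ref{thm:sadullaev}, the plurisubharmonic function $u=k^{-1}\log|F|$ satisfies
\[
u\leq C_0\ \text{ on }\Omega_\delta,\qquad \max_{I^d}u=0,
\]
where $C_0$ depends only on $\varphi$.

For $z\in I^d$, let $m_z(r)$ be the maximum of $u$ on the closed polydisc of center $z$ and radius $r$. There is $C_1$, independent of $u$ and $z$, such that $m_z(\delta/4)\geq-C_1$. Otherwise, a sequence of such functions $u$ would tend to $-\infty$ uniformly on a non-empty open set. Being uniformly bounded above, it would tend to $-\infty$ uniformly on compact subsets of $\Omega_\delta$ \cite[Theorem~3.2.12]{Hormander}, contrary to $\max_{I^d}u=0$. Since $m_z(r)$ is a convex function of $\log r$, we get
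\begin{equation}\label{eq:doubling}
m_z(2r)-m_z(r)\leq m_z(\delta/2)-m_z(\delta/4)\leq C_0+C_1\qquad(r\leq\delta/4).
\end{equation}

Covering $J$ by smaller cubes if necessary, we may assume that $h=\eta/2\leq\delta/8$. Let $z$ be the center of $J$, and set $v(\zeta)=u(z+h\zeta)-m_z(h)$. The maximum of $v$ on the unit polydisc is $0$. By \eqref{eq:doubling}, $v\leq A=2(C_0+C_1)$ on the polydisc of radius $4$. Let $B$ be the maximum of $v$ on $[-1,1]^d$.

Let $g(\xi)=\log|\xi+\sqrt{\xi^2-1}|$ be the Green function of $[-1,1]$. The ellipse $\{g\leq2\}$ lies in the disc of radius $4$, and $g<1$ on the closed unit disc. The maximum principle, applied to one variable at a time, gives
\begin{equation}\label{eq:two}
v(\zeta)\leq A-(A-B)\prod_{j=1}^d\bigl(1-\tfrac12g(\zeta_j)\bigr)
\qquad\text{if all }g(\zeta_j)\leq2 .
\end{equation}
Taking the maximum over the unit polydisc, we obtain $A-B\leq2^dA$. If each $\zeta_j$ is within distance $k^{-2}$ of $[-1,1]$, then $g(\zeta_j)\leq\min(2,C/k)$, and \eqref{eq:two} yields $v(\zeta)\leq B+C/k$. In other words, $|F|\leq C\|F\|_J$ on every polydisc of radius $h/k^2$ centered in $J$. The lemma now follows from Cauchy's estimate.
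\end{proof}

\begin{theorem}\label{thm:division}
Let $\mathcal F\subset\R[x_1,\dots,x_n]$ be a finite family whose degrees add up to at most $D$, with $D\geq2$. Let $S\subset\R^n$ be a bounded semialgebraic set described by $\mathcal F$, and let $f\in\mathcal F$ have no zeros on $S$. Set $\alpha=D^{20^n}$. Then
\[
|p(z)|\leq C\Bigl(\frac{k^2}{\varepsilon}\Bigr)^{\alpha}\|fp\|_{S\cap B(z,\varepsilon)}
\]
for all $p\in\Pol_k$, all $z\in S$ and all $0<\varepsilon\leq1$.
\end{theorem}

Note that $S$ is not required to be closed, and that $f$ may vanish on its closure.

\begin{proof}
By Theorem~\ref{thm:param} and Remark~\ref{rmk:signs}, $S$ is a finite union of sets $\varphi(I_*^d)$ such that $|f\circ\varphi|\asymp t^a$ with $|a|\leq\alpha$. It suffices to treat the points of one of them, and the case $d=0$ is clear.

Write $z=\varphi(t^0)$. Since $\varphi$ is Lipschitz, there is a cube $J\subset I^d$ of side $\eta=c\varepsilon$ such that $t^0\in J$ and $\varphi(J)\subset B(z,\varepsilon)$. Let $t^1\in J$ be a point where $|p\circ\varphi|$ is maximal. For a constant $0<\kappa\leq1$, define $t\in J$ by $t_j=\max(t^1_j,\kappa\eta/k^2)$. By Lemma~\ref{lm:cube}, if $\kappa$ is small enough, then
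\[
|p(\varphi(t))|\geq\tfrac12\|p\circ\varphi\|_J\geq\tfrac12|p(z)| .
\]
On the other hand $t\in I_*^d$, so $\varphi(t)\in S\cap B(z,\varepsilon)$, and $|f(\varphi(t))|\geq c\,(\varepsilon/k^2)^\alpha$. Multiplying the two estimates proves the theorem.
\end{proof}

\section{The tangential Markov inequality}\label{sec:markov}

\begin{theorem}\label{thm:main}
Let $K\subset\R^N$ be a compact semialgebraic set of complexity at most $D$, and set $\alpha=D^{400^{N+1}}$. There is a constant $C$ such that, for all $p\in\Pol_k$, all $x\in K$ and all $0<\varepsilon\leq1$:
\begin{enumerate}
\item For every $y\in K\cap B(x,\varepsilon/2)$,
\[
|p(y)-p(x)|\leq C\Bigl(\frac{k^2}{\varepsilon}\Bigr)^\alpha|y-x|\,\|p\|_{K\cap B(x,\varepsilon)};
\]
\item For every secant direction $v$ of $K$ at $x$,
\[
|D_vp(x)|\leq C\Bigl(\frac{k^2}{\varepsilon}\Bigr)^\alpha\|p\|_{K\cap B(x,\varepsilon)} .
\]
\end{enumerate}
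In particular, $K$ admits a tangential Markov inequality of exponent $2\alpha$.
\end{theorem}

\begin{proof}
Consider the set of secants of $K$,
\[
S=\{(x,v,\rho)\in\R^{2N+1}\mid x\in K,\ x+\rho v\in K,\ |v|^2=1,\ \rho>0\}.
\]
It is bounded. It is described by a family which contains $\rho$ and whose degrees add up to at most $3D+3\leq D^4$. Given $p\in\Pol_k$, the difference quotient
\[
\widetilde p(x,v,\rho)=\frac{p(x+\rho v)-p(x)}{\rho}
\]
is a polynomial of degree at most $2k$.

Let $y\neq x$ be as in (1), and write $y=x+\rho v$ with $z=(x,v,\rho)\in S$. If $(x',v',\rho')\in S\cap B(z,\varepsilon/8)$, then both $x'$ and $x'+\rho'v'$ belong to $K\cap B(x,\varepsilon)$. Hence
\[
\|\rho\,\widetilde p\,\|_{S\cap B(z,\varepsilon/8)}\leq2\|p\|_{K\cap B(x,\varepsilon)} .
\]
Since $(D^4)^{20^{2N+1}}\leq\alpha$, assertion (1) follows from Theorem~\ref{thm:division} with $f=\rho$.

For (2), let $x_i,y_i\in K$ converge to $x$ and define the direction $v$. For large $i$ we have $y_i\in B(x_i,\varepsilon/4)$ and $B(x_i,\varepsilon/2)\subset B(x,\varepsilon)$. Apply (1) at $x_i$ with radius $\varepsilon/2$, divide by $|y_i-x_i|$, and pass to the limit.
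\end{proof}

\begin{corollary}
If, in addition, $K$ is the closure of its interior, then $\|\nabla p\|_K\leq Ck^{2\alpha}\|p\|_K$ for all $p\in\Pol_k$.
\end{corollary}

\begin{proof}
In this case every unit vector is a secant direction at every point of $K$.
\end{proof}

\section{Derivatives of higher order}\label{sec:higher}

\begin{para}\label{jets}{\bf Trace norms and jets.}
Fix $r\geq1$. Let $C^{r-1,1}(\R^N)$ be the Banach space of functions whose derivatives of order at most $r-1$ are bounded and Lipschitz. For $f:K\to\R$, let $\|f\|_{r,K}$ be the infimum of the norms of its extensions in this space.

Given distinct points $x_1,\dots,x_s\in\R^N$, let $\mathcal J$ be the space of tuples $\mathbf P=(P_1,\dots,P_s)$ of polynomials of degree at most $r-1$. Denote by $\{\ell_\gamma\}$ the family formed by the linear functionals
\[
\partial^\sigma P_i(x_i)
\qquad\text{and}\qquad
\frac{\partial^\sigma(P_i-P_j)(x_i)}{|x_i-x_j|^{r-|\sigma|}},
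\qquad i\neq j,\quad|\sigma|\leq r-1 .
\]
Then $\|\mathbf P\|=\max_\gamma|\ell_\gamma(\mathbf P)|$ is a norm on $\mathcal J$. Set
\[
M(f;x_1,\dots,x_s)=\min\{\|\mathbf P\|\mid P_i(x_i)=f(x_i)\text{ for all }i\}.
\]
\end{para}

\begin{theorem}[Fefferman's finiteness theorem, \cite{Fefferman}]\label{thm:fefferman}
There are constants $s_0$ and $A$, depending only on $N$ and $r$, such that for every $K\subset\R^N$ and every $f:K\to\R$,
\[
\|f\|_{r,K}\leq A\,\sup M(f;x_1,\dots,x_s).
\]
The supremum is taken over all $s\leq s_0$ and all distinct points $x_1,\dots,x_s\in K$.
\end{theorem}

\begin{theorem}\label{thm:higher}
For all $N,r\geq1$ there is a number $c(N,r)$ with the following property. Let $K\subset\R^N$ be a compact semialgebraic set of complexity at most $D$, and set $\alpha_r=D^{c(N,r)}$. Then
\[
\|p\|_{r,K}\leq Ck^{2\alpha_r}\|p\|_K\qquad\text{for all }p\in\Pol_k .
\]
\end{theorem}

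\begin{proof}
Fix $s\leq s_0$. By duality, $M(p;x_1,\dots,x_s)$ is the maximum of $|\Lambda(\mathbf P)|$, where $\mathbf P$ is any tuple with $P_i(x_i)=p(x_i)$, and $\Lambda$ runs over the functionals $\sum\mu_\gamma\ell_\gamma$ such that $\sum|\mu_\gamma|\leq1$ and
\begin{equation}\label{eq:kernel}
\Lambda(\mathbf P')=0\quad\text{whenever }P'_i(x_i)=0\text{ for all }i .
\end{equation}
Let $S$ be the set of tuples $z=(x_i,v_{ij},\rho_{ij},\mu_\gamma)$ such that
\[
x_i\in K,\quad|v_{ij}|^2=1,\quad\rho_{ij}>0,\quad x_i=x_j+\rho_{ij}v_{ij}\ \ (i\neq j),\quad\sum\mu_\gamma^2\leq1,
\]
and such that $\Lambda_z=\sum\mu_\gamma\ell_\gamma$ satisfies \eqref{eq:kernel}. Set $f=\prod_{i\neq j}\rho_{ij}^{\,r}$.

It suffices to test \eqref{eq:kernel} on the tuples whose only non-zero entry is $P'_i=(X-x_i)^\sigma$, with $1\leq|\sigma|\leq r-1$. After multiplication by $f$ these conditions become polynomial equations, which depend only on $N$, $r$ and $s$. Thus $S$ is a bounded semialgebraic set in a space whose dimension is bounded in terms of $N$ and $r$. It is described by a family containing $f$, whose degrees add up to at most $s_0D$ plus a constant depending on $N$ and $r$. Hence the exponent given by Theorem~\ref{thm:division} is at most $D^{c(N,r)}$ for a suitable $c(N,r)$.

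Given $p\in\Pol_k$, let $P_i$ be its Taylor polynomial of order $r-1$ at $x_i$, and set $\widetilde p(z)=\Lambda_z(\mathbf P)$. The polynomial
\[
\partial^\sigma(p-P_j)(x_j+\rho_{ij}v_{ij})
\]
is divisible by $\rho_{ij}^{\,r-|\sigma|}$, and on $S$ it equals $\partial^\sigma(P_i-P_j)(x_i)$. Therefore $\widetilde p$ is the restriction to $S$ of a polynomial of degree at most $2k+1$.

On the other hand, \eqref{eq:kernel} shows that $\widetilde p(z)=\sum\lambda_ip(x_i)$, where $\lambda_i$ is the value of $\Lambda_z$ on the tuple with entry $1$ in position $i$ and $0$ elsewhere. As the $\rho_{ij}$ are bounded, $|f\lambda_i|\leq C$ on $S$. So $\|f\widetilde p\|_S\leq C\|p\|_K$. Theorem~\ref{thm:division}, with $\varepsilon=1$, gives $\|\widetilde p\|_S\leq Ck^{2\alpha_r}\|p\|_K$. This bounds all the numbers $M(p;x_1,\dots,x_s)$, and we conclude by Theorem~\ref{thm:fefferman}.
\end{proof}

\begin{corollary}\label{cor:bernstein}
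In the same setting, let $f:K\to\R$ satisfy $\inf_{p\in\Pol_k}\|f-p\|_K=O(k^{-\tau})$ for some $\tau>2\alpha_r$. Then $f$ is the restriction of a function in $C^{r-1,1}(\R^N)$.
\end{corollary}

\begin{proof}
Choose $p_j\in\Pol_{2^j}$ with $\|f-p_j\|_K\leq C2^{-j\tau}$. By Theorem~\ref{thm:higher}, the restriction of $p_{j+1}-p_j$ to $K$ has an extension of norm at most $C2^{j(2\alpha_r-\tau)}$. The series formed by these extensions, together with an extension of $p_0|_K$, converges in $C^{r-1,1}(\R^N)$ to an extension of $f$.
\end{proof}

\part{Lower bounds}\label{part:3}

\section{The exponent and the multiplicity}

The next proposition compares the order of vanishing of a function along $K$ with its derivatives on limits of tangent vectors.

\begin{proposition}\label{prop:lower}
Let $K\subset\R^N$ be a compact set containing the origin. Let $f$ be a polynomial such that $|f(x)|\leq C|x|^\nu$ on $K$, with $\nu>0$. Suppose that there are points $x_i\to0$ of $K$, and unit vectors $v_i$ tangent to $K$ at $x_i$, such that $|D_{v_i}f(x_i)|\geq c>0$. Then $\beta(K)\geq\nu$.
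\end{proposition}

\begin{proof}
Choose $R$ with $K\subset B(0,R)$, and an integer $n\geq\nu$. Let $T_{2k+1}$ be the Chebyshev polynomial, and set $U_k(s)=T_{2k+1}(s)/((2k+1)s)$. This is an even polynomial of degree $2k$. It satisfies $|U_k(0)|=1$, and $|U_k(s)|\leq\min(1,1/(k|s|))$ on $[-1,1]$. Hence
\[
p_k(x)=f(x)\,U_k(|x|/R)^n
\]
is a polynomial of degree at most $Ck$, and $\|p_k\|_K\leq Ck^{-\nu}$. Since $f(0)=0$, we have $\liminf_i|D_{v_i}p_k(x_i)|\geq c$. Thus (M) implies $c\leq Ck^{\beta-\nu}$ for all $k$, so that $\beta\geq\nu$.
\end{proof}

For an integer $a\geq2$, consider the compact surface
\[
K_a=\{(x,y,z)\in\R^3\mid y^2+z^2=x^{2a}(1-x^2)\}.
\]
The origin is the only singular point of the complex affine surface with the same equation, and it has multiplicity two.

\begin{theorem}\label{thm:double}
We have $\beta(K_a)=a$, and \textup{(M)} holds on $K_a$ with this exponent.
\end{theorem}

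\begin{proof}
On $K_a$ we have $|z|\leq|x|^a$. The vector $(0,0,1)$ is tangent at the points with $z=0$ and $y\neq0$, and these accumulate at the origin. So $\beta(K_a)\geq a$ by Proposition~\ref{prop:lower}.

For the upper bound, take $p\in\Pol_k$ with $\|p\|_{K_a}\leq1$. Set $\rho(\theta)=\sin^a\theta\cos\theta$ and
\[
F(\theta,\phi)=p\bigl(\sin\theta,\ \rho(\theta)\cos\phi,\ \rho(\theta)\sin\phi\bigr).
\]
This is a trigonometric polynomial with $|F|\leq1$. Its degree is at most $n=(a+1)k$ in $\theta$, and at most $k$ in $\phi$. The range $|\theta|\leq\pi/2$ covers $K_a$, and meridians are orthogonal to parallels. The speed $(\cos^2\theta+\rho'(\theta)^2)^{1/2}$ of a meridian never vanishes. So, by Bernstein's inequality, the derivative of $p$ along a unit vector tangent to a meridian is at most $Ck$. This includes the vectors $(\pm1,0,0)$, which are the only unit tangent vectors at the origin. The poles $(\pm1,0,0)$ are smooth points, where the estimate will follow by continuity. Thus it remains to prove that
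\begin{equation}\label{eq:parallel}
|\partial_\phi F(\theta,\phi)|\leq Ck^a|\rho(\theta)|\qquad\text{for }|\theta|\leq\pi/2 .
\end{equation}

Suppose first that $|\theta|\geq\pi/4$. The function $\partial_\phi F$ vanishes for $\theta=\pm\pi/2$, and $|\partial_\theta\partial_\phi F|\leq nk$. Hence $|\partial_\phi F|\leq nk(\pi/2-|\theta|)\leq Ck^2|\rho(\theta)|$, which suffices because $a\geq2$.

Suppose now that $|\theta|\leq\pi/4$. Write $F=\sum_mF_m(\theta)e^{im\phi}$, so that $|F_m|\leq1$. A monomial $x^hy^jz^l$ contributes to $F_m$ only if $j+l\geq|m|$. Therefore $F_m$ vanishes to order at least $a|m|$ at $\theta=0$. Set $X=n|\theta|$. Bernstein's inequality and Taylor's formula give
\[
|F_m(\theta)|\leq\min\Bigl(1,\frac{X^{a|m|}}{(a|m|)!}\Bigr).
\]
If $X\leq1$, it follows that $\sum|m||F_m|\leq CX^a$. If $X>1$, the terms with $|m|\leq6X$ contribute at most $CX^2$ to this sum. The other terms satisfy $|F_m|\leq2^{-|m|}$, since $X^j/j!\leq(eX/j)^j$. In both cases
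\[
|\partial_\phi F|\leq CX^a\leq Ck^a|\rho(\theta)| ,
\]
and \eqref{eq:parallel} is proved.
\end{proof}

\begin{example}
Here we show that the exponent can grow like $D^{N-2}$. For $N\geq3$ and $d\geq2$, let $K\subset\R^N$ be defined, in coordinates $x_1,\dots,x_{N-2},y,z$, by
\[
x_{i+1}=x_i^d\quad(1\leq i\leq N-3),\qquad y^2+z^2=x_{N-2}^{2d}(1-x_1^2).
\]
This is a compact surface of complexity at most $D=(N-1)d+2$. It is isomorphic to $K_a$ with $a=d^{N-2}$, so its only singularity is a double point. On $K$ we have $|z|\leq|x_1|^{a}$, and $\partial/\partial z$ is tangent at the points with $z=0$ and $y\neq0$. By Proposition~\ref{prop:lower},
\[
\beta(K)\geq d^{N-2}=\Bigl(\frac{D-2}{N-1}\Bigr)^{N-2}.
\]
\end{example}

\end{document}
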